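\documentclass{amsart}

\usepackage{amssymb}

\def\Perm{\mathrm{Perm}}
\def\lb{[\![}
\def\rb{]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title[Special identities for Bol algebras and dialgebras]
{Special identities for Bol algebras and dialgebras have no finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commutator and the Jordan associator turn a right alternative algebra
into a Bol algebra. I.~R.~Hentzel and L.~A.~Peresi found that these
operations satisfy additional (special) identities of degree~8.
We prove that, over any field of characteristic not~2, no finite set of
identities implies all the special ones. The proof gives an infinite series
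of special identities in two variables. Over an infinite field, we also
obtain a 7-dimensional special Bol algebra such that no variety lying between
this algebra and the variety generated by all special Bol algebras is
finitely based. In characteristic zero, it follows that the special
identities for Bol dialgebras have no finite basis either.
\end{abstract}

\maketitle

\section{Introduction}
Groups, Moufang loops, and Bol loops form a chain of classes
that admit a Lie theory. In each case, one gets examples of tangent
algebras by introducing new operations on the algebras of another variety:

\medskip
\begin{center}
\begin{tabular}{c|c|c|c}
Loops & Tangent algebras & Initial algebras & Operations \\
\hline
Groups & Lie & Associative & commutator \\
\hline
Moufang & Mal'cev & Alternative & commutator \\
\hline
Bol & Bol & Right alternative & commutator, \\
 & & & Jordan associator \\
\hline
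\end{tabular}
\end{center}
\medskip

A tangent algebra is called \emph{special} if it embeds into such an example.
A \emph{special identity} holds on all special algebras but not on the whole
variety of tangent algebras. Lie algebras have no special identities by the
Poincar\'e--Birkhoff--Witt theorem. The terminology comes from the theory of
Jordan algebras, where such identities were found in \cite{Glennie}.

Bol algebras appeared in the study of analytic Bol loops \cite{SM}, and their
relation to right alternative algebras was observed in \cite{Mikheev}.
Every Bol algebra has a nonassociative envelope \cite{PI}, but in general
it has no right alternative one. Namely, it was shown in \cite{HP} that
special identities for Bol algebras exist, and that their least degree is~8.
The same paper lists all of them that have degree 6 in one variable and degree~2
in another.

Kolesnikov and Voronin \cite{KV} reduced the search for special
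identities of dialgebras, in characteristic zero and for an arbitrary
morphism of operads, to the same search for ordinary algebras.
After this reduction, the main question about any particular morphism is
whether finitely many special identities are enough.
For Bol dialgebras, the comparison of the defining identities with those coming
from right alternative dialgebras was proposed as an open problem in
\cite[Section~9]{Bremner}.

In this paper we show that for Bol algebras and dialgebras the list of
special identities never closes. For every odd $m$, we construct an
identity $f_m(x,y)$ of degree $m+12$ which holds on special Bol algebras
and does not follow from their identities of degree at most $m+3$.
No computer calculations are involved.

Varieties of right alternative algebras without a finite basis are
known from \cite{Belkin,Isaev}. Those results deal with the original
multiplication in certain proper subvarieties. Here we start with
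\emph{all} right alternative algebras, a variety defined by one identity
of degree~3, and the finite basis is lost in the passage to the
tangent operations.

The idea is as follows. The commutator of an associative algebra
does not determine the sign of the Jordan product, since the multiplications
$ab$ and $-ba$ have the same commutator. In a right alternative algebra,
however, certain Jordan products involving an associator $(y,y,x)$
can be expressed by the Bol operations. So a nonzero associator
can fix the sign. We build a Bol algebra in which two
associators prescribe opposite signs, and an identity of small degree can see only
one of them. The pattern is reminiscent of Stallings' example
in the homology of groups \cite{Stallings}, although no result of that theory is used.

\section{Bol algebras}
Throughout the paper, $\Bbbk$ is a field, $\mathrm{char}\,\Bbbk\ne 2$.
Let $\Omega$ be the language with a binary operation $[\cdot,\cdot]$
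and a ternary operation $\{\cdot,\cdot,\cdot\}$.
Elements of the free algebra of type $\Omega$ are called
\emph{$\Omega$-polynomials}. The degree of a monomial is the number
of occurrences of variables in it.

\begin{definition}
An algebra of type $\Omega$ is a \emph{Bol algebra} if it is a Lie
triple system with respect to $\{\cdot,\cdot,\cdot\}$, the operation
$[\cdot,\cdot]$ is anticommutative, and
\[
\{a,b,[c,d]\}=[\{a,b,c\},d]+[c,\{a,b,d\}]+\{c,d,[a,b]\}+[[a,b],[c,d]].
\]
\end{definition}

These defining identities have degree at most~5.

Let $A$ be a right alternative algebra, i.e., $(ab)b=a(bb)$ for all
$a,b\in A$. Put $a\circ b=ab+ba$. The space $A$ with the operations
\begin{equation}\label{eq:operations}
[a,b]=ab-ba,\qquad \{a,b,c\}=a\circ(b\circ c)-b\circ(a\circ c)
\end{equation}
is a Bol algebra (see \cite{Mikheev,HP}, up to a normalization of the
operations). We denote it by $A^b$.
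Let $\mathfrak S$ be the variety generated by all such algebras $A^b$.

\begin{problem}\label{prob:Alg}
Can $\mathfrak S$ be defined by finitely many identities?
\end{problem}

For an operad $\mathcal P$, the corresponding dialgebras are the algebras over
$\mathrm{di}\mathcal P=\mathcal P\otimes\Perm$, see \cite{KV}.
Formulas \eqref{eq:operations} define a morphism $\omega$ of operads,
and $\omega\otimes\mathrm{id}$ turns right alternative dialgebras into
Bol dialgebras. Let $\mathfrak S^{(2)}$ be the variety generated by the
Bol dialgebras that arise in this way.

\begin{problem}\label{prob:Dialg}
Let $\mathrm{char}\,\Bbbk=0$.
Can $\mathfrak S^{(2)}$ be defined by finitely many identities?
\end{problem}

Both answers are negative, as we prove in Section~\ref{sec:Speciality}.

\section{Right multiplications}\label{sec:Right}
Let $A$ be a right alternative algebra. Its unital hull
$\Bbbk1\oplus A$ is also right alternative. For $a\in A$, denote by
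$R_a$ the operator of right multiplication by $a$ on the hull.
These operators act on the right, and their commutator is denoted by
$\lb\cdot,\cdot\rb$. The map $a\mapsto R_a$ is injective since $1R_a=a$.
The right alternative law means $R_{a^2}=R_a^2$, so
\begin{equation}\label{eq:R}
R_{a\circ b}=R_a\circ R_b,\qquad
R_{\{a,b,c\}}=\lb\lb R_a,R_b\rb,R_c\rb,\qquad
1\lb R_a,R_b\rb=[a,b].
\end{equation}

For example, the operator $h=\lb R_b,R_c\rb-R_{[b,c]}$ annihilates $1$.
Therefore the associator $(a,b,c)=(ab)c-a(bc)$ satisfies
\[
2(a,b,c)=ah=1\lb R_a,h\rb=-\{b,c,a\}-[a,[b,c]].
\]
Thus Problem~\ref{prob:Alg} does not change if one replaces
\eqref{eq:operations} with the commutator and the ordinary associator.

Given an element $y$ of an algebra of type $\Omega$, we define the following
linear maps, written on the left:
\begin{equation}\label{eq:DTNC}
\begin{gathered}
Du=[y,u],\qquad Tu=\{u,y,y\},\qquad N=T-D^2,\\
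C=DT-TD=DN-ND.
\end{gathered}
\end{equation}
In $A^b$ we have $Nu=2(y,y,u)$.

Until the end of this section, $S$ is a subalgebra of $A^b$ containing $y$,
and $a\equiv b$ means $a-b\in S$. Note that $S$ is invariant under the maps
\eqref{eq:DTNC}, but it need not be closed under the product~$\circ$.

\begin{lemma}\label{lem:Derivation}
If $u,v\in S$ then $D(u\circ v)\equiv Du\circ v+u\circ Dv$.
\end{lemma}

\begin{proof}
Write $X'=\lb R_y,X\rb$ for an operator $X$. By \eqref{eq:R},
\[
1(R_u'\circ R_v)=1\big(2R_u'R_v-\lb R_u',R_v\rb\big)
=2(Du)v-\{y,u,v\}\equiv Du\circ v,
\]
because $2(Du)v=Du\circ v+[Du,v]$. It remains to apply both sides of
$R_{u\circ v}'=R_u'\circ R_v+R_v'\circ R_u$ to the element~$1$.
\end{proof}

We need Cohn's theorem \cite{Cohn}: in a free associative algebra on at most
three generators over a field of characteristic not~2, every element
invariant under the reversal of words is a Jordan polynomial.
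Relations such as \eqref{eq:Thedy} below are a standard tool in the
theory of right alternative algebras, cf.~\cite{Thedy}.

\begin{lemma}\label{lem:Quadratic}
If $u,v\in S$ then
\begin{gather}
Nu\circ Dv+Du\circ Nv\equiv0, \label{eq:first}\\
DNu\circ D^2v+D^2u\circ DNv\equiv0. \label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
In this proof we identify $a\in A$ with $R_a$. All products are products
of operators, and congruences are taken modulo the space $R_S$.
As above, $X'=\lb y,X\rb$. By \eqref{eq:R}, for $a,b\in S$ we have
\[
a''=Ta,\qquad \lb a',b\rb\equiv0 .
\]
Put $p=Du$, $q=Tu$, $h=u'-p$, and $\bar h=u'+p$. We claim that
\begin{equation}\label{eq:Thedy}
h\,y^k\,\bar h=0,\qquad k\ge0.
\end{equation}
Indeed, if $y,u,p$ are treated as free associative variables then the reversal
takes $h$ to $-\bar h$ and $\bar h$ to $-h$. So $hy^k\bar h$ is a Jordan polynomial
in $y,u,p$. Hence this operator is equal to $R_a$ for some $a\in A$.
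But $1h=[y,u]-p=0$, so $a=1R_a=0$.

It follows from \eqref{eq:Thedy} that $h^{(i)}\bar h^{(j)}=0$
for all iterated derivatives, $i,j\ge0$. Here
\[
h'=q-p',\quad \bar h'=q+p',\quad h''=q'-Tp,\quad \bar h''=q'+Tp.
\]
We use the following four relations:
\begin{align*}
0&=h\bar h=(u')^2-p^2+\lb u',p\rb,\\
0&=h'\bar h-h\bar h'=q\circ p-p'\circ u'+\lb q,u'\rb+\lb p,p'\rb,\\
0&=h'\bar h'=q^2-(p')^2+\lb q,p'\rb,\\
0&=h''\bar h'-h'\bar h''=q'\circ p'-q\circ Tp+\lb q',q\rb+\lb p',Tp\rb .
\end{align*}
All the commutators displayed belong to $S$.
The first relation holds for every $u\in S$, and its linearization gives
\begin{equation}\label{eq:primes}
a'\circ b'\equiv Da\circ Db,\qquad a,b\in S.
\end{equation}
In view of \eqref{eq:primes}, the second relation says
$Tu\circ Du\equiv D^2u\circ Du$, i.e., $Nu\circ Du\equiv0$.
Its linearization is \eqref{eq:first}.

In the same way, the third relation gives $Ta\circ Tb\equiv D^2a\circ D^2b$
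for $a,b\in S$. Together with the fourth one, this implies
\[
DTu\circ D^2u\equiv q'\circ p'\equiv Tu\circ TDu\equiv D^2u\circ D^3u .
\]
So $DNu\circ D^2u\equiv0$, and the linearization is \eqref{eq:second}.
\end{proof}

The next lemma eliminates $Nv$ from these congruences.

\begin{lemma}\label{lem:Key}
If $u,v\in S$ then $Cu\circ D^2v-CDu\circ Dv\in S$.
\end{lemma}

\begin{proof}
Apply $D$ to \eqref{eq:first}. By Lemma~\ref{lem:Derivation},
\[
DNu\circ Dv+Nu\circ D^2v+D^2u\circ Nv+Du\circ DNv\equiv0.
\]
Subtracting \eqref{eq:first} written for the pair $(Du,v)$, we get
\[
Cu\circ Dv+Nu\circ D^2v+Du\circ DNv\equiv0.
\]
Now replace $u$ with $Du$:
\[
CDu\circ Dv+NDu\circ D^2v+D^2u\circ DNv\equiv0.
\]
The difference of \eqref{eq:second} and the last congruence is the
required statement.
\end{proof}

\section{A series of identities}
Let $F$ be the free right alternative algebra generated by $x_1,x_2,y$,
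and let $S$ be the subalgebra of $F^b$ generated by the same elements.
Both spaces are graded by the degrees in each generator.
Define a linear map $q\mapsto\langle q\rangle$ from the polynomial ring
$\Bbbk[s_1,t_1,s_2]$ to $F$ by
\[
\langle s_1^at_1^bs_2^c\rangle=D^aCD^bx_1\circ D^cx_2 .
\]

\begin{lemma}\label{lem:Ideal}
If $q$ is divisible by $s_2(s_2-t_1)$ then $\langle q\rangle\in S$.
\end{lemma}

\begin{proof}
The space $I=\{q\mid\langle q\rangle\in S\}$ contains $s_2^2-t_1s_2$ by
Lemma~\ref{lem:Key}. The substitutions $x_1\mapsto Dx_1$ and
$x_2\mapsto Dx_2$ preserve $S$, so $t_1I\subseteq I$ and $s_2I\subseteq I$.
By Lemma~\ref{lem:Derivation},
$D\langle q\rangle\equiv\langle(s_1+s_2)q\rangle$, so $(s_1+s_2)I\subseteq I$.
Hence $I$ is an ideal.
\end{proof}

For each homogeneous $q$ divisible by $s_2(s_2-t_1)$, choose an
$\Omega$-polynomial $B_q(x_1,x_2)$ in $x_1,x_2,y$ whose value in $F^b$ is
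$\langle q\rangle$. We may assume that $B_q$ is linear in $x_1$ and in $x_2$,
and is homogeneous of degree $\deg q+3$ in $y$. The proofs above allow one to
write down such a polynomial, but the choice will not matter.

\begin{definition}
For an odd $m\ge1$, put
\begin{gather*}
q_m=(s_1-s_2)^m\,s_1s_2\,(s_2-t_1),\\
G_m(x_1,x_2)=B_{s_1q_m}(x_1,Cx_2)-B_{q_m}(x_1,CDx_2),\\
f_m(x,y)=G_m(x,x).
\end{gather*}
\end{definition}

The $\Omega$-polynomial $f_m$ has degree $2$ in $x$ and degree $m+10$ in~$y$.

\begin{lemma}\label{lem:Identity}
The identity $f_m=0$ holds on $\mathfrak S$.
\end{lemma}

\begin{proof}
Introduce one more variable $t_2$ and write
\[
(s_1-t_2)q_m=(s_1-s_2)^m\,s_1s_2\,(s_2-t_1)(s_1-t_2)
=\sum\gamma_{abcd}\,s_1^at_1^bs_2^ct_2^d .
\]
In every right alternative algebra we have
\[
f_m(x,y)=\sum\gamma_{abcd}\,D^aCD^bx\circ D^cCD^dx .
\]
Since $m$ is odd, $\gamma_{abcd}=-\gamma_{cdab}$.
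The product $\circ$ is commutative, so the sum is zero.
\end{proof}

\section{Twisted associative algebras}
The following construction changes the commutator of an associative
algebra and keeps its Jordan product.

\begin{lemma}\label{lem:Twist}
Suppose an associative algebra $M$ is the direct sum of a left ideal $H$
and a right ideal $P$. Denote the components of $a\in M$ by $a_H$, $a_P$,
and put $\theta(a)=a_H-a_P$. Then the multiplication
\[
a*b=(ab)_H+(ba)_P
\]
is right alternative, and
\[
a*b+b*a=ab+ba,\qquad a*b-b*a=\theta(ab-ba).
\]
\end{lemma}

\begin{proof}
We have $a*b-ab\in P$ and $a*b-ba\in H$. Hence
$(a*b)b-ab^2\in P$ and $b(a*b)-b^2a\in H$. Since $b*b=b^2$, this gives
\[
(a*b)*b=(ab^2)_H+(b^2a)_P=a*(b*b).
\]
The remaining formulas are immediate.
\end{proof}

Thus, if $\lb a,b\rb=ab-ba$ is the original commutator in $M$ then
the Bol operations of $(M,*)$ are
\begin{equation}\label{eq:Twisted}
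[a,b]=\theta\lb a,b\rb,\qquad \{a,b,c\}=\lb\lb a,b\rb,c\rb .
\end{equation}

\begin{example}\label{exmp:A7}
Let $M$ be the algebra of $4\times4$ matrices spanned by the matrix units
\[
e_{11},\ e_{22},\ e_{33},\ e_{12},\ e_{14},\ e_{24},\ e_{34}.
\]
The first six of them span a left ideal $H$.
The line $P=\Bbbk(e_{24}+e_{34})$ is a right ideal, since $PM=0$.
Denote by $A_7$ the resulting 7-dimensional right alternative algebra
$(M,*)$.
\end{example}

We will work with the right alternative $\Bbbk$-algebra
$A_7[\xi]=A_7\otimes\Bbbk[\xi]$. If $\Bbbk$ is infinite then $A_7[\xi]^b$ and
$A_7^b$ have the same identities.

\section{The algebras $E_n$}
Fix an odd $n\ge3$. Consider the Lie algebra with the basis
\[
y,\quad u_0,\dots,u_n,\quad v_0,\dots,v_n,\quad z
\]
and the brackets
\begin{gather*}
\lb y,u_i\rb=u_i-u_{i+1},\qquad \lb y,v_i\rb=v_i+v_{i+1},\\
\lb u_i,v_j\rb=\delta_{i+j,n}\,z,\qquad \lb y,z\rb=2z .
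\end{gather*}
Here $u_{n+1}=v_{n+1}=0$, and the brackets of all other pairs of basis elements
are zero. The only nontrivial case of the Jacobi identity is the equality
\[
\lb u_i-u_{i+1},v_j\rb+\lb u_i,v_j+v_{j+1}\rb=2\lb u_i,v_j\rb ,
\]
which is clear. Let $\theta$ be the linear map that changes the signs
of $u_0$ and $v_0$ and fixes the other basis elements.
Denote by $E_n$ the same space with the operations \eqref{eq:Twisted}.

The algebra $E_n$ is $\mathbb Z^2$-graded: the elements $y$, $u_i$, $v_i$, $z$
have degrees $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, respectively.
Since $n$ is odd, the map
\[
\sigma:\quad y\mapsto y,\quad u_i\mapsto(-1)^iv_i,\quad
v_i\mapsto(-1)^iu_i,\quad z\mapsto z
\]
is an automorphism of the Lie algebra. It commutes with $\theta$, so it is an
automorphism of $E_n$.
Let $E_n'$ be the span of all basis elements except $u_0$, and let
$E_n''=\sigma(E_n')$ be the span of all basis elements except $v_0$.
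Both are subalgebras of $E_n$.

\begin{lemma}\label{lem:Halves}
The algebras $E_n'$ and $E_n''$ are homomorphic images of a subalgebra of
$A_7[\xi]^b$.
\end{lemma}

\begin{proof}
Let $L\subseteq A_7[\xi]$ be the $\Bbbk$-linear span of
\begin{gather*}
\tilde y=2e_{11}+(1+\xi)e_{22}+e_{33},\qquad \tilde v_0=e_{24}+e_{34},\\
\tilde u_i=\xi^ie_{12},\quad \tilde v_i=\xi^ie_{24},\quad
\tilde z_i=\xi^ie_{14},\qquad i\ge1 .
\end{gather*}
Up to the order of arguments, the nonzero matrix commutators of these elements are
\[
\lb\tilde y,\tilde u_i\rb=\tilde u_i-\tilde u_{i+1},\quad
\lb\tilde y,\tilde v_j\rb=\tilde v_j+\tilde v_{j+1},\quad
\lb\tilde u_i,\tilde v_j\rb=\tilde z_{i+j},\quad
\lb\tilde y,\tilde z_i\rb=2\tilde z_i,
\]
where $i\ge1$, $j\ge0$. The map $\theta$ of Example~\ref{exmp:A7}
changes the sign of $\tilde v_0$ and fixes the other listed elements.
By \eqref{eq:Twisted}, $L$ is a subalgebra of $A_7[\xi]^b$, and
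\[
\pi:\quad \tilde y\mapsto y,\quad \tilde u_i\mapsto u_i,\quad
\tilde v_j\mapsto v_j,\quad \tilde z_i\mapsto\delta_{i,n}\,z
\]
is a homomorphism of $L$ onto $E_n'$ (we set $u_i=v_i=0$ for $i>n$).
Finally, $E_n''\simeq E_n'$.
\end{proof}

\begin{lemma}\label{lem:Local}
The algebra $E_n$ satisfies all identities of $A_7[\xi]^b$ of degree
at most $n+1$.
\end{lemma}

\begin{proof}
First, evaluate a monomial of degree at most $n+1$ at basis elements among
which both $u_0$ and $v_0$ occur. We claim that the value is zero.
Because of the grading, we may assume that $u_0$ and $v_0$ occur once, and
all the other entries, at most $n-1$ in number, are equal to $y$.
Each bracket with $y$ raises the index of $u_i$ or $v_j$ by at most one,
and $\theta$ does not change indices. So the computation can only involve
brackets $\lb u_i,v_j\rb$ with $i+j\le n-1$. They are all zero, and the claim follows.

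Now let $f$ be an identity of $A_7[\xi]^b$, $\deg f\le n+1$, and let
$a=(a_1,\dots,a_r)$ be a tuple of elements of $E_n$. Denote by $a'$, $a''$,
and $a'''$ the tuples obtained from $a$ by deleting the $u_0$-components,
the $v_0$-components, and both of them, respectively. Expand $f(a)$ into the
values of monomials at basis elements. The terms containing both $u_0$ and
$v_0$ vanish, so
\[
f(a)=f(a')+f(a'')-f(a''').
\]
Each of the tuples on the right lies in $E_n'$ or in $E_n''$. By
Lemma~\ref{lem:Halves}, $f(a)=0$.
\end{proof}

In particular, $E_n$ is a Bol algebra for $n\ge5$.

\begin{lemma}\label{lem:Value}
If $n=m+2$ then $f_m(u_0+v_0,y)=-2^{m+7}z$ in $E_n$.
\end{lemma}

\begin{proof}
The polynomial $G_m$ is bilinear in $x_1,x_2$. The grading implies
$G_m(u_0,u_0)=G_m(v_0,v_0)=0$ and $G_m(v_0,u_0)\in\Bbbk z$.
Applying $\sigma$, we get $G_m(u_0,v_0)=G_m(v_0,u_0)$. Hence
\[
f_m(u_0+v_0,y)=2G_m(v_0,u_0).
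\]

On the span of $v_1,\dots,v_n$, which is invariant under $D$, we have $T=D^2$.
So $N$ and $C$ annihilate this span. Further,
\[
Dv_0=-v_0+v_1,\qquad D^2v_0=v_0+v_2,\qquad Tv_0=v_0+2v_1+v_2 .
\]
Therefore $Nv_0=2v_1$ and $NDv_0=-2v_1$. Using $\sigma$ again, we obtain
\begin{equation}\label{eq:Cvalues}
Cv_0=-CDv_0=4v_1+2v_2,\qquad Cu_0=-CDu_0=-4u_1+2u_2 .
\end{equation}
Put $w=-4u_1+2u_2$. Then
\[
G_m(v_0,u_0)=B_{s_1q_m}(v_0,w)+B_{q_m}(v_0,w).
\]
The elements $y,v_0,w$ belong to $E_n'$. So the right-hand side
is the image under $\pi$ of the same expression in the elements
$\tilde y$, $\tilde v_0$, and $\tilde w=-2\xi(2-\xi)e_{12}$ of the
right alternative algebra $A_7[\xi]$. There the polynomials $B_q$ can be
computed by means of the Jordan product.

In $A_7[\xi]$, the map $D$ acts as multiplication by $1+\xi$ on
$\Bbbk[\xi]e_{24}$ and by $1-\xi$ on $\Bbbk[\xi]e_{12}$.
The computation that led to \eqref{eq:Cvalues} gives
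\[
CD^b\tilde v_0=(-1)^b\,2\xi(2+\xi)e_{24},\qquad b\ge0.
\]
Since $e_{24}\circ e_{12}=e_{14}$, we find
\[
B_q(\tilde v_0,\tilde w)=-4\xi^2(4-\xi^2)\,q(1+\xi,-1,1-\xi)\,e_{14}.
\]
At the point $(s_1,t_1,s_2)=(1+\xi,-1,1-\xi)$, the polynomial $(s_1+1)q_m$ is
equal to $(2\xi)^m(1-\xi^2)(4-\xi^2)$. Thus
\[
G_m(v_0,u_0)=\pi\big(-2^{m+2}\xi^{m+2}(1-\xi^2)(4-\xi^2)^2e_{14}\big).
\]
The map $\pi$ extracts the coefficient of $\xi^n=\xi^{m+2}$, so
$G_m(v_0,u_0)=-2^{m+6}z$.
\end{proof}

\section{Speciality of Bol algebras and dialgebras}\label{sec:Speciality}
We are ready to solve Problem~\ref{prob:Alg}.

\begin{theorem}\label{thm:Main}
Let $\Bbbk$ be a field of characteristic not~$2$.

(1) For every odd $m\ge1$, the identity $f_m=0$ holds on all special Bol
algebras. It does not follow from the identities of degree at most $m+3$ that
hold on $A_7[\xi]^b$, and hence it does not follow from the identities of
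degree at most $m+3$ that hold on $\mathfrak S$.

(2) No variety $\mathfrak V$ such that
$A_7[\xi]^b\in\mathfrak V\subseteq\mathfrak S$ has a finite basis of
identities. In particular, $\mathfrak S$ is not finitely based, i.e.,
the special identities for Bol algebras do not follow from finitely many
of them.
\end{theorem}

\begin{proof}
(1) The identity holds on $\mathfrak S$ by Lemma~\ref{lem:Identity}.
By Lemma~\ref{lem:Local}, the algebra $E_{m+2}$ satisfies all identities of
$A_7[\xi]^b$ of degree at most $m+3$. By Lemma~\ref{lem:Value}, it does not
satisfy $f_m=0$.

(2) Suppose $\mathfrak V$ has a finite basis. Choose an odd $m$ such that all
identities of this basis have degree at most $m+3$. They hold on
$A_7[\xi]^b$, and they imply $f_m=0$ since $\mathfrak V\subseteq\mathfrak S$.
This contradicts (1).
\end{proof}

\begin{corollary}
Suppose, in addition, that $\Bbbk$ is infinite.

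(1) The $7$-dimensional special Bol algebra $A_7^b$ has no finite basis of
identities. The same is true for $A^b$ whenever $A$ is a right alternative
algebra containing $A_7$.

(2) The identities $f_3,f_{13},f_{23},\dots$ are independent modulo the
defining identities of Bol algebras. Hence there is at least a continuum of
varieties of Bol algebras that contain all special Bol algebras.
\end{corollary}

\begin{proof}
Over an infinite field, the variety generated by $A_7^b$ contains
$A_7[\xi]^b$, so (1) follows from Theorem~\ref{thm:Main}(2).

Assume that a member $f_m$ of the sequence in (2) follows from the other
members and the Bol identities. All these polynomials are homogeneous, so
those of degree greater than $\deg f_m$ may be omitted. The preceding
members have degree at most $(m-10)+12$, and the Bol identities have degree at most
$5\le m+3$. This contradicts Theorem~\ref{thm:Main}(1). Thus different
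subsets of the sequence define different varieties, and each of these varieties
contains~$\mathfrak S$.
\end{proof}

Next, we solve Problem~\ref{prob:Dialg}. The existence of special identities
for Bol dialgebras already follows from \cite{HP} and \cite{KV}.
The following statement shows that the two systems of identities compared in
\cite[Section~9]{Bremner} cannot be made equivalent by adding finitely many
identities to the definition of a Bol dialgebra.

\begin{corollary}
If $\mathrm{char}\,\Bbbk=0$ then the variety $\mathfrak S^{(2)}$ generated by
special Bol dialgebras is not finitely based.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the operad governing $\mathfrak S$.
The main theorem of \cite{KV}, applied to the morphism $\omega$, states that
$\mathfrak S^{(2)}$ is governed by $\mathcal S\otimes\Perm$. A dialgebra has two
copies of the binary operation and three copies of the ternary one.
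Identifying the copies of each operation turns
$\mathcal S\otimes\Perm$ into $\mathcal S$, and it takes finitely many identities.
So a finite basis for $\mathfrak S^{(2)}$ would give one for~$\mathfrak S$.
\end{proof}

The identities $f_m(x,y)$ are quadratic in $x$. Let us show that
this degree cannot be lowered.

\begin{proposition}
Bol algebras have no special identities in two variables $x,y$ that are linear
in~$x$.
\end{proposition}

\begin{proof}
In a Bol algebra, $[y,y]=\{y,y,a\}=0$ and $\{y,a,y\}=-Ta$.
So every $\Omega$-polynomial in $x,y$ linear in $x$ is equal to $g(D,T)x$,
where $g$ belongs to the free associative algebra $\Bbbk\langle d,t\rangle$.
It is enough to find a right alternative algebra in which $D$ and $T$
generate a free associative algebra.

Let $U$ be the Ore extension of $\Bbbk\langle d,t\rangle$ by a variable $s$ with
\[
sd-ds=t-d^2,\qquad st=ts .
\]
Put $r=(s+d)/2$ and $p=(s^2-t)/4$. Then $sp=ps$ and $r^2-rs+p=0$.
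Let $s_a\in\Bbbk[s,p]$ be the expression of the power sum $\alpha^a+\beta^a$
in terms of $s=\alpha+\beta$ and $p=\alpha\beta$.
Define a multiplication on $A=y\Bbbk[y]\oplus U$ which is the usual one on
$y\Bbbk[y]$, is zero on $U$, and satisfies
\[
u\cdot y^a=r^au,\qquad y^a\cdot u=(s_a-r^a)u,\qquad u\in U,\ a\ge1 .
\]
Clearly, $(u,y^a,y^b)=0$. The remaining case of the linearized right
alternative law is $(y^a,u,y^b)+(y^a,y^b,u)=0$, which means
\begin{equation}\label{eq:Bimodule}
r^bs_a+r^as_b-2r^{a+b}+s_{a+b}-s_as_b=0 .
\end{equation}
If $r,s,p$ are treated as commuting variables then the left-hand side
vanishes at $r=\alpha$ and at $r=\beta$, so it is divisible by $r^2-rs+p$.
The powers of $r$ in \eqref{eq:Bimodule} stand on the left. Hence in $U$ this
expression is a sum of terms $r^i(r^2-rs+p)c$ with $c\in\Bbbk[s,p]$, and it is
zero. So $A$ is right alternative. Finally,
\[
Du=(s-2r)u=-du,\qquad Tu=(2s_2-s^2)u=tu,\qquad u\in U,
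\]
and these maps generate a free associative algebra.
\end{proof}

We do not claim that the $f_m$ together with the identities of \cite{HP}
generate all special identities. Our method also leaves open whether
$\mathfrak S$ can be defined by identities in a bounded number of variables.

\begin{thebibliography}{99}

\bibitem{Belkin}
V.~P.~Belkin,
Varieties of right alternative algebras,
Algebra and Logic 15 (1976).

\bibitem{Bremner}
M.~R.~Bremner,
Algebras, dialgebras, and polynomial identities,
Serdica Math. J. 38 (2012); arXiv:1201.3379.

\bibitem{Cohn}
P.~M.~Cohn,
On homomorphic images of special Jordan algebras,
Canad. J. Math. 6 (1954), 253--264.

\bibitem{Glennie}
C.~M.~Glennie,
Some identities valid in special Jordan algebras but not valid in all Jordan
algebras, Pacific J. Math. 16 (1966), 47--59.

\bibitem{HP}
I.~R.~Hentzel, L.~A.~Peresi,
Special identities for Bol algebras,
Linear Algebra Appl. 436 (2012), 2315--2330.

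\bibitem{Isaev}
I.~M.~Isaev,
Finite-dimensional right alternative algebras that do not generate finitely
based varieties, Algebra and Logic 25 (1986).

\bibitem{KV}
P.~S.~Kolesnikov, V.~Yu.~Voronin,
On special identities for dialgebras, arXiv:1201.5179.

\bibitem{Mikheev}
P.~O.~Mikheev,
Commutator algebras of right-alternative algebras (in Russian),
Mat. Issled. 113 (1990).

\bibitem{PI}
J.~M.~P\'erez-Izquierdo,
An envelope for Bol algebras,
J. Algebra 284 (2005), 480--493.

\bibitem{SM}
L.~V.~Sabinin, P.~O.~Mikheev,
Analytic Bol loops (in Russian), in: Webs and Quasigroups,
Kalinin State University, 1982.

\bibitem{Stallings}
J.~Stallings,
A finitely presented group whose 3-dimensional integral homology is not
finitely generated, Amer. J. Math. 85 (1963), 541--543.

\bibitem{Thedy}
A.~Thedy,
Right alternative rings,
J. Algebra 37 (1975), 1--43.

\end{thebibliography}

\end{document}
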